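# Sharp energy expansion and convergence of vortex lines for the 3D Ginzburg–Landau functional with discontinuous pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Santos computed the minimal energy of the three-dimensional Ginzburg–Landau functional with a discontinuous pinning term up to an error $o(|\ln\varepsilon|)$. For boundary data with finitely many singularities of degree $\pm1$, we reduce the error to $o(1)$ in strictly convex domains and identify the constant term. In an arbitrary smooth convex domain we reduce the error to $O(1)$ and find an explicit additional term of order $\ln|\ln\varepsilon|$. We also prove that the vortex sets converge in Hausdorff distance, including across the discontinuity. No symmetry or uniqueness is assumed.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a smooth bounded convex domain. Let $\omega$ be a finite, possibly empty, union of smooth strictly convex domains with disjoint closures in $\Omega$. Fix $b\in(0,1)$. Put $a=b$ on $\overline\omega$ and $a=1$ elsewhere, and write $w=a^2$ and $\lambda=|\ln\varepsilon|$. Consider
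$$E_\varepsilon(u)=\int_\Omega\frac12|\nabla u|^2+\frac1{4\varepsilon^2}(a^2-|u|^2)^2$$
on the set $H^1_g$ of maps in $H^1(\Omega;\mathbb C)$ with trace $g:\partial\Omega\to\mathbb S^1$.

Let $U_\varepsilon$ be the minimizer with trace $1$. By [LM] (see [DS, §2]), $b\le U_\varepsilon\le1$ and
$$E_\varepsilon(U_\varepsilon v)=E_\varepsilon(U_\varepsilon)+F_\varepsilon(v),\qquad F_\varepsilon(v)=\int_\Omega\frac{U_\varepsilon^2}2|\nabla v|^2+\frac{U_\varepsilon^4}{4\varepsilon^2}(1-|v|^2)^2 .$$
We study $M_\varepsilon(g)=\min_{H^1_g}F_\varepsilon$. Except in Proposition 3, we assume:

**(H)** The map $g$ is smooth outside $\mathcal C=\{p_1,\dots,p_k,n_1,\dots,n_k\}$, $k\geq 1$. It has degree $+1$ at each $p_i$ and $-1$ at each $n_i$, and $|\nabla g|\le C/d_{\mathcal C}$, where $d_{\mathcal C}=\operatorname{dist}(\cdot,\mathcal C)$.

This covers the prepared singular data of [DS].

The weighted length of a curve is $\int w\,ds$, and a *geodesic* is a curve of least weighted length between its endpoints. A *link* is a family of $k$ curves joining the $n_i$ bijectively to the $p_i$ with least total weighted length. Call this length $L$. We identify a link with its support $\Gamma$, equipped with its multiplicity $m$. There are finitely many links (Lemma 4).

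### 1.2 Previous results

For $a\equiv1$, the leading term of the energy is due to Lin–Rivière [LR], Sandier [S2] and Bourgain–Brezis–Mironescu [BBM]. Sandier's method gives an error $O(1)$ for prepared data in strictly convex domains.

For one inclusion $\omega$, Dos Santos [DS] proved the following.

* $M_\varepsilon(g)=\pi L\lambda+o(\lambda)$. With a dual definition of $L$, this holds for all $g\in H^{1/2}(\partial\Omega;\mathbb S^1)$.
* For prepared data with a unique link, the energy divided by $\lambda$ concentrates on that link.
* The error is $O(1)$ if $\Omega$ and $\omega$ are concentric balls and $\mathcal C$ consists of two antipodal points.

He left open the localization of the vortex set near $\partial\omega$.

Later work on the pinned magnetic model gives estimates with errors $O(\ln\lambda)$ [DR, R] and a clearing-out theorem [DRY]. These results require a Hölder or Lipschitz norm of the profile $U_\varepsilon$ to be bounded by a power of $\lambda$. This fails for our discontinuous $a$.

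Expansions with error $o(1)$ are known for other three-dimensional problems without pinning: nearly parallel filaments in a cylinder [CJ], and the homogeneous magnetic model [RSS].

### 1.3 New results

Define
$$N(\Gamma)=\int_{\Gamma\cap\partial\Omega}(2m^2-m)\,d\mathcal H^1,\qquad N=\min_{\Gamma\text{ link}}N(\Gamma).$$
If $\Omega$ is strictly convex, then $N(\Gamma)=0$ for every link.

Let $\mathcal A(\Gamma)$ be the set of $u\in H^1_{\rm loc}(\overline\Omega\setminus\Gamma;\mathbb S^1)$ with trace $g$. Put $\Omega^r=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>r\}$. When $N(\Gamma)=0$, we show in §3.1 that
$$\mathcal W(u)=\lim_{r\to0}\Big(\frac12\int_{\Omega^r}w|\nabla u|^2-\pi L\ln\frac1r\Big)\in(-\infty,+\infty]$$
exists on $\mathcal A(\Gamma)$. It has a unique minimizer $u_\Gamma$, found by solving a linear problem for the phase. Set
$$W(\Gamma)=\mathcal W(u_\Gamma)+K(\Gamma),\qquad K(\Gamma)=\gamma_0L+\pi b^2\ln b\;\mathcal H^1(\Gamma\cap\omega),$$
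where $\gamma_0$ is the Bethuel–Brezis–Hélein constant, recalled in (3).

**Theorem 1.** Assume (H). Then
$$M_\varepsilon(g)=\pi L|\ln\varepsilon|+\frac\pi2N\ln|\ln\varepsilon|+O(1).$$
If $N=0$, in particular if $\Omega$ is strictly convex, then
$$M_\varepsilon(g)=\pi L|\ln\varepsilon|+\min_{N(\Gamma)=0}W(\Gamma)+o(1).$$

For example, if $\mathcal C=\{p,n\}$ consists of two sufficiently close points in a flat face of $\Omega$, then $L=N=|p-n|$. So $M_\varepsilon(g)-\pi L\lambda$ can be unbounded in the setting of [DS]. To my knowledge, the $\ln|\ln\varepsilon|$ term and the constant term are new for this Dirichlet problem even when $a\equiv1$. We do not identify the constant term when $N>0$.

**Theorem 2.** Assume (H), and let $v_\varepsilon$ minimize $F_\varepsilon$ in $H^1_g$. Every sequence $\varepsilon\to0$ has a subsequence for which there are a link $\Gamma$ with $N(\Gamma)=N$ and a map $u\in\mathcal A(\Gamma)$ such that:

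1. The energy densities divided by $\lambda$ converge to $\pi wm\,\mathcal H^1|_\Gamma$ as measures on $\overline\Omega$. The energy is bounded on compact subsets of $\overline\Omega\setminus\Gamma$.
2. $v_\varepsilon\to u$ strongly in $H^1_{\rm loc}$ and locally uniformly in $\overline\Omega\setminus\Gamma$.
3. The sets $\{v_\varepsilon=0\}$ and $\{|U_\varepsilon v_\varepsilon|\le b/2\}$ converge to $\Gamma$ in Hausdorff distance.
4. If $N=0$, then $u=u_\Gamma$, and $\Gamma$ minimizes $W$ among links with $N(\Gamma)=0$.

Some restriction on the data is necessary for any improvement of the error $o(\lambda)$.

**Proposition 3.** For every positive function $\mathcal R(\varepsilon)=o(\lambda)$, there is $g\in H^{1/2}(\partial\Omega;\mathbb S^1)$ such that $M_\varepsilon(g)-\pi L(g)\lambda$ is not $O(\mathcal R(\varepsilon))$.

Our lower bound follows Sandier's idea of slicing [S2]. The slices here are planes folded according to Snell's law. They are intrinsically flat, so sharp planar estimates apply across the interface. The scale $\lambda^{-1/2}$, used for boundary segments, is the scale of nearly parallel filaments in [CJ]. Uniform convergence is proved by comparison instead of monotonicity, in the spirit of [Lu, CL].

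**Notation.** Put $j(u)=\operatorname{Im}(\bar u\nabla u)$ and
$$e_\varepsilon(V)=\tfrac12|\nabla V|^2+\tfrac1{4\varepsilon^2}(1-|V|^2)^2,\qquad \mathcal E_\varepsilon(V;A)=\int_Ae_\varepsilon(V).$$
$D_r$ is the planar disc of radius $r$ centred at $0$. Constants $c,C>0$ never depend on $\varepsilon$.

## 2. Preliminaries

### 2.1 Replacing $U_\varepsilon$ by $a$

Let $G_\varepsilon$ be $F_\varepsilon$ with $U_\varepsilon$ replaced by $a$. Off $\partial\omega$, the function $y=U_\varepsilon-a$ solves $-\varepsilon^2\Delta y+U_\varepsilon(U_\varepsilon+a)y=0$, and it vanishes on $\partial\Omega$. The maximum principle gives $|y|\le Ce^{-c\operatorname{dist}(\cdot,\partial\omega)/\varepsilon}$.

Take $X\in C_c^\infty(\Omega;\mathbb R^3)$ equal to the outer unit normal on $\partial\omega$. The diffeomorphisms $\Phi^\pm=\mathrm{id}\pm\sqrt\varepsilon X$ map $\partial\omega$ to parallel surfaces. Hence $U_\varepsilon\circ\Phi^+\ge(1-\varepsilon)a$ and $U_\varepsilon\circ\Phi^-\le(1+\varepsilon)a$ for small $\varepsilon$. Changing variables,
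$$G_\varepsilon(v\circ\Phi^+;A)\le(1+C\sqrt\varepsilon)F_\varepsilon(v;\Phi^+(A)),\qquad F_\varepsilon(v)\le(1+C\sqrt\varepsilon)G_\varepsilon(v\circ\Phi^-).\tag{1}$$

Minimizers of $F_\varepsilon$ satisfy $|v_\varepsilon|\le1$. The Laplacians of $U_\varepsilon$ and $U_\varepsilon v_\varepsilon$ are $O(\varepsilon^{-2})$. So $v_\varepsilon$ is $C^1$ on $\overline\Omega\setminus\mathcal C$, with $|\nabla v_\varepsilon|\le C/\varepsilon$ on compact subsets.

### 2.2 Geometry of links

**Lemma 4.** (a) A geodesic between distinct points of $\partial\Omega$ is either a segment in $\partial\Omega$ or an *interior arc*. The latter is a polygonal arc that lies in $\Omega$ except for its endpoints, is transversal to $\partial\Omega$, and bends only on $\partial\omega$. It crosses $\partial\omega$ transversally wherever it meets it. At a crossing, the unit directions $\tau_\pm$ and weights $w_\pm$ on the two sides satisfy Snell's law: $w_-\tau_--w_+\tau_+$ is normal to $\partial\omega$.

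(b) There are finitely many links. Each connected component of a link is either one interior arc, or a segment in $\partial\Omega$ covered by equally oriented geodesics.

*Proof.* Geodesics exist because $w$ is lower semicontinuous. Since $w\ge b^2$, a geodesic follows the chord between its first and last points in each component of $\overline\omega$. Elsewhere it is straight.

Such a chord cannot reduce to a point. Otherwise the adjacent edges would be collinear, since a corner could be cut, and hence tangent to $\partial\omega$. Projecting the ends of a piece of length $s$ onto $\overline\omega$ would then give a competitor of weighted length at most $b^2s+O(s^2)<s$.

Let $[y,y']$ be a chord, $x$ the preceding vertex, and $\nu$ the inner normal at $y$. The point $y$ minimizes $|y-x|+b^2|y'-y|$ over that component of $\overline\omega$. Thus $\tau_--b^2\tau_+$ is a nonnegative multiple of $\nu$. Strict convexity gives $\tau_+\cdot\nu>0$, so $\tau_-\cdot\nu>0$ too. The exit point is treated in the same way. Convexity of $\Omega$ gives the rest of (a).

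Suppose two distinct geodesics have the same endpoints and visit the same components in the same order. Averaging their vertices puts a vertex inside $\omega$ and produces a strictly shorter polygon. This is impossible, so there are finitely many links.

If two curves of a link meet at $x$, exchanging their tails gives another link. So the two new curves are geodesics. By Snell's law, an interior arc is determined by its initial point and direction. This excludes $x\in\Omega$. If $x\in\partial\Omega$, it is not an endpoint of both curves, so one of them is a boundary segment with $x$ in its interior. Applying (a) to the new curves shows that both original curves are boundary segments on the same oriented line. ∎

In particular, our convention for the value of $a$ on $\partial\omega$ does not affect $L$.

**Lemma 5 (folded coordinates).** Let $\gamma:[0,\ell]\to\overline\Omega$ be an interior arc parametrized by weighted length. For some $r_0>0$ there is a bi-Lipschitz map $\Psi$ from $D_{r_0}\times(-r_0,\ell+r_0)$ onto a neighbourhood of $\gamma$ such that:

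* $\Psi(0,t)=\gamma(t)$, and $\Psi$ is a rigid motion near each end;
* $\partial_{z_1}\Psi$ and $\partial_{z_2}\Psi$ are orthonormal a.e.;
* $(w\circ\Psi)\,|\det D\Psi|\ge1$ a.e.

*Proof.* Place a crossing at $x=0$, $t=0$, with tangent plane $\{x_3=0\}$. By Lemma 4 we can choose axes so that
$$\tau_\pm=(0,\sin\alpha_\pm,\cos\alpha_\pm),\qquad \cos\alpha_\pm>0,\qquad w_-\sin\alpha_-=w_+\sin\alpha_+=:q.$$
Put $c_\pm=(1-\cos\alpha_\pm)/q$, with $c_\pm=0$ if $q=0$. On $\{\pm x_3\ge0\}$ define
$$t=w_\pm\tau_\pm\cdot x,\qquad z_1=x_1,\qquad \tilde z_2=x_2\cos\alpha_\pm-x_3\sin\alpha_\pm+c_\pm t .$$
On $\{x_3=0\}$ both formulas give $(z_1,\tilde z_2,t)=(x_1,x_2,qx_2)$. Their determinants are $w_\pm>0$. They therefore define a bi-Lipschitz homeomorphism of $\mathbb R^3$, which is piecewise isometric on each level set of $t$.

Put $z_2=\tilde z_2-c_{\operatorname{sgn}t}\,t$, and let $\Psi$ be the inverse of $x\mapsto(z,t)$. Then $\Psi(0,t)=\gamma(t)$ and $|\det D\Psi|=1/w_\pm$. Near the crossing, $\omega$ lies on one side of its tangent plane. Hence $w\ge w_\pm$ on $\{\pm x_3>0\}$ there, which is the third property.

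For $|z|\le c|t|$ we have $\Psi(z,t)=\gamma(t)+z_1f_1+z_2f_2$, where $(f_1,f_2)$ is a constant, positively oriented, orthonormal frame normal to the edge. Use this formula along the edges. Consecutive charts match after a rotation of $z$. Finally take $r_0$ small. ∎

For $V=v\circ\Psi$ we obtain
$$G_\varepsilon(v;\Psi(A))\ge\int_A\frac12|\nabla_zV|^2+\frac{w\circ\Psi}{4\varepsilon^2}(1-|V|^2)^2\,dz\,dt.\tag{2}$$
Also $|\Psi(z,t)-\gamma(t)|\le|z|$.

### 2.3 Planar estimates

By [BBH], the following limit exists and is finite:
$$\gamma_0=\lim_{R\to\infty}\Big(\min\{\mathcal E_1(V;D_R):V=z/|z|\text{ on }\partial D_R\}-\pi\ln R\Big).\tag{3}$$

We use the following consequence of the Jerrard–Sandier ball construction [J, S1], in the form [SS, Theorem 4.1].

**Fact B.** Let $A\subset\mathbb R^2$ be open, and put $A_\varepsilon=\{x\in A:\operatorname{dist}(x,\partial A)>\varepsilon\}$. Fix an integer $m\ge1$ and let $\varepsilon$ be small. Suppose $V$ is Lipschitz, $\mathcal E_\varepsilon(V;A)\le\lambda^2$ and $\varepsilon^{1/5}\le\varrho<1$. Then $A_\varepsilon\cap\{|V|\le1/2\}$ is covered by finitely many disjoint closed discs of total radius $\varrho$. If the absolute degrees of $V$ around those discs contained in $A_\varepsilon$ sum to at least $m$, then
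$$\mathcal E_\varepsilon(V;A)\ge\pi m\ln(\varrho/\varepsilon)-C_m .$$

The one-dimensional interpolation inequality, applied to $1-|V|$, gives
$$\sup_{\partial D_s}\big|1-|V|\big|^2\le C\varepsilon\int_{\partial D_s}e_\varepsilon(V)\qquad(s\ge\varepsilon).\tag{4}$$

Given $m$, call a radius $s$ *good* if $V$ does not vanish on $\partial D_s$ and has degree $\pm m$ there. Call it *bad* otherwise. The next lemma is a version of standard planar lower bounds.

**Lemma 6.** Let $V:D_r\to\mathbb C$ be Lipschitz, and let $\beta$ be the measure of its set of bad radii.

(a) If $\beta\le r/2$, then $\mathcal E_\varepsilon(V;D_r)\ge\pi m\ln(r/\varepsilon)-C_m$.

(b) Let $m=1$. For each $\eta>0$ there is $\delta>0$ such that $\varepsilon,\beta\le\delta r$ implies $\mathcal E_\varepsilon(V;D_r)\ge\pi\ln(r/\varepsilon)+\gamma_0-\eta$.

*Proof.* Scale to $r=1$. In (a) we may assume that $\varepsilon$ is small and that the energy is at most $\pi m\lambda$. Apply Fact B with $\varrho=1/8$. Some good circle of radius less than $1-\varepsilon$ avoids all the discs. So their absolute degrees sum to at least $m$.

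If (b) fails, take counterexamples with $\varepsilon\to0$ and summable $\beta$. Almost every $s$ is eventually good. By (4),
$$q(s):=\liminf\, s\int_{\partial D_s}e_\varepsilon(V)\ge\pi\quad\text{for a.e. }s.$$
Part (a) on small discs and Fatou's lemma give $\int_0^1(q(s)-\pi)\,ds/s<\infty$. Hence for any small $\eta'>0$ there is an eventually good $s$ with $q(s)<\pi+\eta'$.

Pass to a subsequence and conjugate if necessary. On $\partial D_s$ we can write $V=fe^{i(\theta+\varphi)}$, with $f\to1$ uniformly and
$$\int_0^{2\pi}f'^2+\varphi'^2+\frac{s^2}{\varepsilon^2}(1-f)^2\,d\theta\le C\eta'.$$
On $D_{2s}\setminus D_s$, interpolate $f$ linearly to $1$ and $\varphi$ linearly to its mean. This costs at most $\pi\ln2+C\eta'+o(1)$. So (3) gives
$$\mathcal E_\varepsilon(V;D_s)\ge\pi\ln(s/\varepsilon)+\gamma_0-C\eta'-o(1).$$
By Fatou's lemma, the energy of $V$ in $D_1\setminus D_s$ is at least $\pi\ln(1/s)-o(1)$. This is a contradiction when $C\eta'<\eta$. ∎

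### 2.4 First-order compactness

For $O\in\Omega$, let $g_O$ be the extension of $g$ to the exterior of $\Omega$ that is constant on half-lines from $O$. It is singular on $2k$ rays starting at $\mathcal C$. If $d_{\rm ray}$ is the distance to these rays, then $|\nabla g_O|\le C/d_{\rm ray}$ on bounded sets.

**Lemma 7.** Let $v_\varepsilon\in H^1_g$ satisfy $G_\varepsilon(v_\varepsilon)\le(\pi L+o(1))\lambda$. Along a subsequence, the densities of $G_\varepsilon(v_\varepsilon)/\lambda$ converge on $\overline\Omega$ to $\pi wm\,\mathcal H^1|_\Gamma$ for some link $\Gamma$.

*Proof.* Extend $v_\varepsilon$ to a ball $B\supset\overline\Omega$ by
$$g_O\min\{1,\ d_{\rm ray}/\min(\varepsilon,c\,d_{\mathcal C})\}.$$
For small $c$ the traces match. The added energy is $O(\lambda)$, and it is at most $C\delta\lambda+C$ within distance $\delta$ of $\Omega$.

We apply the Jacobian compactness theorem [JS, ABO]. It states that, under an $O(\lambda)$ energy bound, a subsequence of $\frac12\operatorname{curl}j(v_\varepsilon)$ converges in distributions to $\pi T$, where $T$ is an integer rectifiable $1$-current without boundary in $B$. Moreover, any weak limit of $\lambda^{-1}e_{\varepsilon/b}(v_\varepsilon)\,dx$ is at least $\pi\|T\|$.

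Outside $\overline\Omega$, the current $T$ consists of the rays. Its restriction $T'$ to $\overline\Omega$ therefore has boundary $\sum(\delta_{p_i}-\delta_{n_i})$. The density of $G_\varepsilon$ is at least $w\,e_{\varepsilon/b}$, and $w$ is lower semicontinuous. So the limit $\mu$ of the normalized densities satisfies $\mu\ge\pi w\|T'\|$.

By [F, 4.2.25], $T'$ decomposes, without cancellation of mass, into loops and $k$ arcs joining the $n_i$ bijectively to the $p_i$. Thus
$$\pi L\ge\mu(\overline\Omega)\ge\pi\int w\,d\|T'\|\ge\pi L.$$
Equality forces $T'$ to be a link and $\mu=\pi w\|T'\|$. ∎

## 3. Upper bounds

### 3.1 The renormalized energy

Let $N(\Gamma)=0$, so that $\Gamma$ consists of disjoint interior arcs. Let $d_{\mathcal V}$ be the distance to the finite set $\mathcal C\cup(\Gamma\cap\partial\omega)$. This set cuts $\Gamma$ into edges $e$, of Euclidean length $l_e$ and weight $w_e=a_e^2$. Note that $1/d_{\mathcal V}\in L^2(\Omega)$.

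Use cylindrical coordinates $(z,t)$, $z=\rho e^{i\theta}$, about each oriented edge. Put
$$\sigma_e(t)=\min(t,l_e-t),\qquad S_e=\{0<t<l_e,\ \rho<\kappa\sigma_e(t)\},\qquad S=\bigcup_eS_e .$$
For small $\kappa$ the $S_e$ are disjoint subsets of $\Omega$. On $S_e$ we have $w=w_e$ and $\rho=\operatorname{dist}(\cdot,\Gamma)$.

*A reference map.* Prolong the first and last edges of each arc to infinity, obtaining $\hat\Gamma$ with unit tangent $\tau$. As in [RSS], we use the Biot–Savart field
$$\mathbf B(x)=\frac12\int_{\hat\Gamma}\frac{\tau(y)\times(x-y)}{|x-y|^3}\,d\mathcal H^1(y).$$
It is curl-free off $\hat\Gamma$, with periods in $2\pi\mathbb Z$. Hence $\mathbf B=j(u_1)$ for a smooth $\mathbb S^1$-valued map $u_1$ on $\mathbb R^3\setminus\hat\Gamma$. A full line generates the field $\nabla\theta$, and a segment or half-line at distance $d$ generates a field of size $O(1/d)$. Therefore $|\mathbf B-\mathbf 1_S\nabla\theta|\le C/d_{\mathcal V}$ on $\overline\Omega$.

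On $\partial\Omega$, the map $g\bar u_1$ has degree zero at every point of $\mathcal C$. So it equals $e^{i\psi}$ with $|\nabla\psi|\le C/d_{\mathcal C}$. We extend $\psi$ to $\Omega$ with the same bound. In a chart $x=(x',x_3)$ flattening $\partial\Omega$ at a point of $\mathcal C$, use
$$\Big(1-\frac{x_3}{|x|}\Big)\psi\Big(|x|\frac{x'}{|x'|}\Big)+\frac{x_3}{|x|}\psi(|x|e_1),$$
and then use a partition of unity. The map $u_0=u_1e^{i\psi}$ belongs to $\mathcal A(\Gamma)$, and
$$H_0:=j(u_0)-\mathbf 1_S\nabla\theta\quad\text{satisfies}\quad|H_0|\le C/d_{\mathcal V}.\tag{5}$$

*The functional $\mathcal W$.* Let $u\in\mathcal A(\Gamma)$. Extend $u\bar u_0$ by $1$ outside $\Omega$. Since $\mathbb R^3\setminus\Gamma$ is simply connected, $u=u_0e^{i\varphi}$ with $\varphi\in H^1_{\rm loc}(\mathbb R^3\setminus\Gamma)$ and $\varphi=0$ outside $\Omega$.

Put $H=j(u)-\mathbf 1_S\nabla\theta=H_0+\nabla\varphi$. This field has zero circulation on almost every coaxial circle in $S$. So $H\cdot\nabla\theta$ has mean zero on these circles. Expanding the square and using monotone convergence gives
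$$\mathcal W(u)=\frac12\int_\Omega w|H_0+\nabla\varphi|^2+\pi\sum_ew_e\int_0^{l_e}\ln(\kappa\sigma_e)\,dt.\tag{6}$$
Since $\Gamma$ is removable for $H^1$, this is finite exactly when $\varphi\in H^1_0(\Omega)$. Hence $\mathcal W$ has a unique minimizer $u_\Gamma$. Among maps with finite $\mathcal W$, it is characterized by $\operatorname{div}(w\,j(u_\Gamma))=0$ in $\Omega$.

**Proposition 8.** If $N(\Gamma)=0$, then $\min_{H^1_g}G_\varepsilon\le\pi L\lambda+W(\Gamma)+o(1)$.

*Proof.* Fix $\eta>0$. By (3) there are $R$ and a smooth map $\mathcal U:\overline{D_R}\to\overline{D_1}$, equal to $z/|z|$ on $\partial D_R$, with $\mathcal E_1(\mathcal U;D_R)\le\pi\ln R+\gamma_0+\eta$.

Let $u\in\mathcal A(\Gamma)$ have finite $\mathcal W(u)$. On each edge put $s_\varepsilon(t)=\min(\varepsilon/a_e,\ \kappa\sigma_e(t)/R)$. Define
$$v=\mathcal U(z/s_\varepsilon)\,e^{-i\theta}u\quad\text{in the core }\{\rho<Rs_\varepsilon\}\subset S,\qquad v=u\quad\text{elsewhere}.$$
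The computation leading to (6) shows that the energy outside the core is
$$\mathcal W(u)+\pi\sum_ew_el_e\ln\frac{a_e}{R\varepsilon}+o(1).$$

In the core, $|\nabla(e^{-i\theta}u)|=|H|$, whose $L^2$ norm there tends to zero. The factor $\mathcal U(z/s_\varepsilon)$ has energy $w_e\mathcal E_1(\mathcal U;D_R)$ on each cross-section where $s_\varepsilon=\varepsilon/a_e$. The other cross-sections have bounded energy and occupy a length $O(\varepsilon)$. By the Cauchy–Schwarz inequality, the core contributes at most $L(\pi\ln R+\gamma_0+\eta)+o(1)$.

Thus $v\in H^1_g$ and $G_\varepsilon(v)\le\pi L\lambda+\mathcal W(u)+K(\Gamma)+L\eta+o(1)$. Take $u=u_\Gamma$ and let $\eta\to0$. ∎

These constructions use only that $\Gamma$ is a disjoint union of interior arcs. They also apply to locally Lipschitz data satisfying the gradient bound in (H), with additional points of degree zero in $\mathcal C$.

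### 3.2 Links with boundary segments

**Proposition 9.** For every link, $\min_{H^1_g}G_\varepsilon\le\pi L\lambda+\frac\pi2N(\Gamma)\ln\lambda+C$.

*Proof.* We lift the boundary filaments to heights of order $h=\lambda^{-1/2}$.

*Coordinates.* Write a boundary component as $\Sigma=\{x_1=x_2=0,\ 0\le t\le\ell\}$. By convexity the tangent plane to $\partial\Omega$ is constant along $\Sigma$. So nearby we may write $\Omega=\{x_2>\phi(x_1,t)\}$, with $|\nabla\phi|\le C|x_1|$ for $0\le t\le\ell$. Put $\zeta=x_1+i(x_2-\phi)$. The coordinates $(\zeta,t)$ preserve volume and change the energy density by a factor $1+O(|\operatorname{Re}\zeta|)$.

Pair the points of $\mathcal C\cap\Sigma$ anew, like parentheses. This does not change $m$. The resulting open intervals $J_\nu$ are disjoint or strictly nested. Put
$$\sigma_\nu(t)=\operatorname{dist}(t,\mathbb R\setminus J_\nu),\qquad y_\nu=h\sigma_\nu,\qquad\sigma(t)=\operatorname{dist}(t,\mathcal C\cap\Sigma).$$
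For a.e. $t$, exactly $m$ of the heights $y_\nu$ are nonzero. They lie in $[h\sigma,Ch]$ and differ from one another by at least $ch$.

*Removing the boundary degrees.* Let $\chi$ be a smooth cutoff equal to $1$ near $0$, with small support. Set
$$A_\nu=\exp\big(i\chi(|\zeta|/\sigma_\nu)(2\arg\zeta-\pi)\big)\quad\text{for }t\in J_\nu,$$
and extend it by $1$. On $\partial\Omega$ it equals $-1$ near the open segment $J_\nu$, and its tangential gradient is $O(1/d_{\mathcal C})$. After replacing $x_1$ by $-x_1$ if necessary, it has the same degrees as $g$ at the ends of $J_\nu$.

Do this for all boundary components, and put $g'=g\prod\bar A_\nu$. Apply the construction of Proposition 8, with $u=u_0$, to $g'$ and the interior arcs of $\Gamma$. Let $L'$ be their weighted length. We obtain $v'\in H^1_{g'}$ with $G_\varepsilon(v')\le\pi L'\lambda+C$. Near the boundary components, $|v'|=1$ and, by (5), $|\nabla v'|\le C/d_{\mathcal C}$.

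*Inserting the filaments.* Fix a smooth map $Q:\{\operatorname{Im}\zeta\ge0\}\setminus\{0,i\}\to\mathbb S^1$ such that:

* $Q=1$ on the real axis and for $|\zeta|\ge2$;
* $Q=\bar\zeta^2/|\zeta|^2$ for $|\zeta|<1/4$;
* $Q=(\zeta-i)/|\zeta-i|$ for $|\zeta-i|<1/4$.

It exists because the prescribed degrees are compatible. For a small $c_1>0$, put $\varepsilon_\nu=\min(\varepsilon,c_1y_\nu)$ and
$$P_\nu=A_\nu\,Q(\zeta/y_\nu)\min\{1,|\zeta-iy_\nu|/\varepsilon_\nu\}\quad\text{for }t\in J_\nu,$$
extended by $1$. The map $v=v'\prod P_\nu$ has trace $g$. It equals $v'$ outside fixed thin half-tubes around the boundary components.

*Energy of a cross-section.* Fix $t$. We integrate the full density $e_\varepsilon(v)$, computed in the coordinates $(\zeta,t)$, over three regions.

(i) The discs $|\zeta-iy_\nu|<c_1y_\nu$ are disjoint. In each of them, $v$ is the product of
$$q_\nu=\frac{\zeta-iy_\nu}{\max(|\zeta-iy_\nu|,\varepsilon_\nu)}$$
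and a unimodular map with gradient $O(1/y_\nu)$. We have $|\partial_tq_\nu|\le Ch|\nabla_\zeta q_\nu|$ and $h^2\lambda=1$. So each disc contributes at most $\pi\ln(h/\varepsilon)+C$.

(ii) Outside these discs, $|v|=1$. Moreover $|\nabla v|\le C/(|\zeta|+h\sigma)$, because $P_\nu=-1$ for $|\zeta|<y_\nu/4$. So the rest of the region $|\zeta|\le\ell h$ contributes at most $C(1+|\ln\sigma|)$.

(iii) For $|\zeta|>\ell h$ we have $P_\nu=A_\nu$, so
$$|\nabla v|\le\frac{2m}{|\zeta|}+\frac C{|\zeta|+\sigma}.$$
This half-annulus contributes at most $2\pi m^2\ln(1/h)+C(1+|\ln\sigma|)$.

Finally, $|\operatorname{Re}\zeta|\,e_\varepsilon(v)\le C/|\zeta|+C\sum_\nu1/|\zeta-iy_\nu|$. Returning to Euclidean coordinates therefore costs $O(1)$. The total on the cross-section is at most
$$\pi m\lambda+\frac\pi2(2m^2-m)\ln\lambda+C(1+|\ln\sigma(t)|).$$
Integrating in $t$ proves the proposition. ∎

## 4. Lower bounds

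In this section $v_\varepsilon\in H^1_g$ is $C^1$ on $\overline\Omega\setminus\mathcal C$ and satisfies the conclusion of Lemma 7 for a link $\Gamma$. Minimality is not assumed.

**Proposition 10.** Fix a small $r>0$. For small $\varepsilon$,
$$G_\varepsilon(v_\varepsilon)\ge\pi L\lambda+\frac\pi2N(\Gamma)\ln\lambda+\frac12G_\varepsilon(v_\varepsilon;\Omega^r)-C_r.\tag{7}$$
If $N(\Gamma)=0$, then, with $C$ independent of $r$,
$$G_\varepsilon(v_\varepsilon;\Omega\setminus\Omega^r)\ge\pi L\ln\frac r\varepsilon+K(\Gamma)-Cr-o(1).\tag{8}$$

### 4.1 Slicing

In disjoint neighbourhoods of the components of $\Gamma$, choose coordinates $(z,t)$ in which the component is $\Sigma=\{0\}\times[0,\ell]$. For an interior arc use Lemma 5. For a boundary segment use Euclidean coordinates with $\Omega\subset\{z_2>0\}$.

We divide $\Gamma$ into *pieces* $I$. An interior arc is one piece, $I=(0,\ell)$, with $m=1$. A boundary segment is cut at the points of $\mathcal C$ into open intervals $I$, on each of which $m$ is constant. Thus
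$$\sum_I m|I|=L,\qquad \sum_{I\text{ boundary}}(2m^2-m)|I|=N(\Gamma).$$

For each piece, let $V$ be $v_\varepsilon$ written in these coordinates and extended outside $\Omega$ by $g_O$. Near each end of an interior arc, take $O$ on the adjacent edge. For a boundary piece, take $O\in\Omega$ with $t(O)\in I$. The extension has the following property.

**(E)** Each singular ray near $\Sigma$ starts at a point of $\mathcal C\cap\Sigma$. It moves transversally away from the slab $\{t\in I\}$, and from the supporting half-space of $\Omega$ at its starting point. The degrees of the rays below the slab sum to $-m$.

In particular, $|\nabla V|\le C/d_{\mathcal C}$ in $(D_r\times I)\setminus\Omega$. The energy of this region is therefore at most $Cr$.

Let $T_r\subset\Omega\setminus\Omega^r$ be the part of $\Omega$ covered by the tubes $D_r\times I$. Put
$$\mathcal G(t)=\int_{D_r}\frac12|\nabla_zV|^2+\frac w{4\varepsilon^2}(1-|V|^2)^2\,dz,\qquad Z_0=\sum_{I\text{ boundary}}\frac12\int_{(D_r\times I)\cap\Omega}|\partial_tV|^2 .$$
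By (2),
$$G_\varepsilon(v_\varepsilon;T_r)\ge\sum_I\int_I\mathcal G(t)\,dt+Z_0-Cr.\tag{9}$$
We also set $Z=Z_0+G_\varepsilon(v_\varepsilon;\Omega\setminus T_r)$.

### 4.2 Most circles have the correct degree

The surface $\Sigma_s=\{\operatorname{dist}(\cdot,\Sigma)=s\}$ consists of a cylinder and two hemispherical caps. Let $h=1$ for an interior piece, and $h\in\{1,\lambda^{-1/2}\}$ for a boundary piece. Define
$$Y_h(s)=\int_{\text{caps}\cap\Omega}e_\varepsilon(V)+\int_{\text{cylinder}\cap\Omega}\big(h\,e_\varepsilon(V)+h^{-1}|\partial_tV|^2\big).$$

**Lemma 11.** There is $c_0>0$ such that the following holds for small $\varepsilon$. If $\lambda^{-1}\le s<r$ and $Y_h(s)\le c_0\lambda$, then $s$ is good for $V(\cdot,t)$ for all $t\in I$ outside a set of measure at most $\varepsilon^{1/6}$.

*Proof.* Compress the cylinder by the factor $h$ in the $t$-direction, moving the caps rigidly. On the new surface, the part coming from $\Omega$ has Ginzburg–Landau energy at most $Y_h(s)$.

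By (E), the exterior points within distance $cs$ of this part satisfy $d_{\rm ray}\ge c\,d_{\mathcal C}$ in the original coordinates. After compression, their energy is at most
$$Ch^{-1}\int_{\Sigma_s}d_{\mathcal C}^{-2}\le Ch^{-1}=o(\lambda).$$

Cover the part coming from $\overline\Omega$ by the central quarters of at most $C\lambda$ patches contained in this $cs$-neighbourhood. Each patch is a $2$-bi-Lipschitz image of a planar disc of radius comparable to $s$. Apply Fact B in each patch with $\varrho=\varepsilon^{1/5}$. A disc of nonzero degree would cost at least $\frac45\pi\lambda-C$. So all the degrees vanish if $c_0$ is small.

The diameters of all the discs sum to at most $C\lambda\varepsilon^{1/5}\ll s$. The circle at height $t\in I$ therefore avoids them, except for a set of $t$ of measure at most $Ch^{-1}\lambda\varepsilon^{1/5}\le\varepsilon^{1/6}$.

Take such a circle. Using parallels and meridian arcs, cut the surface below it into cells of diameter at most $c's$, with $c'$ small, whose boundaries avoid all discs and rays. A cell meeting $\overline\Omega$ lies well inside a patch, so $V$ has degree zero on its boundary. On every other cell $V=g_O$. Summing the degrees and using (E) shows that the circle has degree $\pm m$. ∎

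Let $\beta(t)$ be the measure of the bad radii of $V(\cdot,t)$ in $(0,r)$. By Lemma 11, Fubini's theorem and Chebyshev's inequality,
$$\beta(t)\le2\lambda^{-1}+\big|\{s\in(0,r):Y_h(s)>c_0\lambda\}\big|\tag{10}$$
outside a set of $t$ of measure at most $C\lambda\varepsilon^{1/6}$. We discard these exceptional $t$. Since $\mathcal G\ge0$, this changes the integrated lower bounds below by $O(\lambda^2\varepsilon^{1/6})=o(1)$.

The energy concentrates on $\Gamma$, so the coarea formula gives $\int_{r'}^rY_1\,ds=o(\lambda)$ for each $r'>0$. Hence (10) yields
$$\beta(t)\to0\quad\text{uniformly in the remaining }t.\tag{11}$$

For a boundary piece, now take $h=\lambda^{-1/2}$. The caps lie outside $T_r$, so $\int_0^rY_h\,ds\le C(h\lambda+h^{-1}Z)$. By (10) and (11), with a suitable $C_1\ge1$,
$$\beta(t)\le\beta_*:=\min\{C_1(1+Z)\lambda^{-1/2},\ r/4\}.\tag{12}$$

### 4.3 Proof of Proposition 10

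*Interior pieces.* We have $\mathcal G(t)\ge\mathcal E_{\varepsilon/b}(V(\cdot,t);D_r)$. By (11) and Lemma 6(a),
$$\mathcal G(t)\ge\pi\ln(r/\varepsilon)-C.\tag{13}$$
If $t$ is farther than $Cr$ from all crossing times, then $a$ is constant on the slice. Lemma 6(b), with $\varepsilon/a$ in place of $\varepsilon$, then gives
$$\mathcal G(t)\ge\pi\ln(r/\varepsilon)+\pi\ln a(\gamma(t))+\gamma_0-o(1),$$
uniformly in such $t$. Since $dt=w\,d\mathcal H^1$ on $\Gamma$, integration and (9) prove (8).

*Boundary pieces.* Put $\sigma=\min\{r,\operatorname{dist}(t,\partial I)\}$. By (12) and Lemma 6(a), the disc $D_{2\beta_*}$ carries energy at least $\pi m\ln(\beta_*/\varepsilon)-C$.

Let $s\in(2\beta_*,\sigma)$ be good. The lower half of $\partial D_s$ is outside $\Omega$, so the phase varies there by at most $Cs/\sigma$. It must therefore vary by at least $2\pi m-Cs/\sigma$ on the upper half, which has length $\pi s$. Either the circle has energy at least $2\pi m^2/s$, or (4) gives $|V|\ge1-C\sqrt{\varepsilon/s}$ on it. In both cases
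$$\int_{\partial D_s}e_\varepsilon(V(\cdot,t))\ge\frac{2\pi m^2}s-\frac C\sigma-\frac{C\sqrt\varepsilon}{s^{3/2}} .$$
The bad radii have measure at most $\beta_*$. Integrating over the good radii thus gives at least $2\pi m^2\ln(\sigma/\beta_*)-C$. This bound is trivially valid when $\sigma\le2\beta_*$.

Adding the inner disc and using the definition of $\beta_*$,
$$\mathcal G(t)\ge\pi m\lambda+\frac\pi2(2m^2-m)\ln\lambda-C\ln(1+Z)-C(1+|\ln\sigma|).$$
Together with (9) and (13), this gives
$$G_\varepsilon(v_\varepsilon)\ge\pi L\lambda+\frac\pi2N(\Gamma)\ln\lambda+Z-C\ln(1+Z)-C_r .$$
The quantity $Z/2-C\ln(1+Z)$ is bounded below, and $Z\ge G_\varepsilon(v_\varepsilon;\Omega^r)$. This proves (7). ∎

## 5. Proofs of the main theorems

### 5.1 The expansion

Let $v_\varepsilon$ minimize $F_\varepsilon$, and put $\tilde v_\varepsilon=v_\varepsilon\circ\Phi^+$. By (1) and Proposition 9,
$$M_\varepsilon(g)=\min_{H^1_g}G_\varepsilon+o(1)=G_\varepsilon(\tilde v_\varepsilon)+o(1).$$
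Given any sequence $\varepsilon\to0$, Lemma 7 provides a subsequence and a link $\Gamma$ for $\tilde v_\varepsilon$. By (1) and equality of the limiting masses, the densities of $F_\varepsilon(v_\varepsilon)/\lambda$ have the same limit.

Compare (7) with Proposition 9, applied to a link attaining $N$. We obtain $N(\Gamma)=N$, the first expansion of Theorem 1 along the subsequence, and $G_\varepsilon(\tilde v_\varepsilon;\Omega^r)\le C_r$. This proves Theorem 2(1). Along a further subsequence, $v_\varepsilon$ and $\tilde v_\varepsilon$ converge weakly in $H^1_{\rm loc}(\overline\Omega\setminus\Gamma)$ to the same map $u\in\mathcal A(\Gamma)$.

Suppose $N=0$. By (8) and lower semicontinuity,
$$\liminf\big(M_\varepsilon(g)-\pi L\lambda\big)\ge\frac12\int_{\Omega^r}w|\nabla u|^2-\pi L\ln\frac1r+K(\Gamma)-Cr .$$
As $r\to0$, the right side tends to $\mathcal W(u)+K(\Gamma)\ge W(\Gamma)$. Comparison with Proposition 8 gives the second expansion and Theorem 2(4). Since the initial sequence was arbitrary, Theorem 1 follows. ∎

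### 5.2 Strong convergence

We use Luckhaus's interpolation argument [Lu]. Write $A_s=\Omega\cap B_s(x)$, where $x\in\overline\Omega\setminus\Gamma$ and $s$ is small. These convex sets are uniformly bi-Lipschitz equivalent to cubes of side $s$.

Start from any subsequence. By Fatou's lemma we can choose $s$ and a further subsequence such that the tangential energies on $\partial A_s$ are bounded and $v_\varepsilon\to u$ in $L^2(\partial A_s)$. We may assume that $F_\varepsilon(v_\varepsilon;A_s)$ converges.

Fix a small $\delta>0$. By averaging and Fatou's lemma, there is a grid of mesh $\delta$ on $\partial A_s$ such that, along a subsequence, its edges carry energy at most $C/\delta$ and $v_\varepsilon\to u$ uniformly on them. Here $C$ does not depend on $\delta$.

On $\partial A_s\times[0,\delta]$, prescribe $v_\varepsilon$ at the bottom and $u$ at the top. Above each edge, interpolate linearly the modulus and the small phase difference. The boundaries of the resulting three-dimensional cells carry total energy at most $C+o(1)$. Extend $0$-homogeneously into each cell. The energy in this collar is then at most $C\delta+o(1)$.

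Let $u'\in H^1(A_s;\mathbb S^1)$ have the same trace as $u$. Fill the inside of the collar with a shrunken copy of $u'$. Use minimality and $U_\varepsilon\to a$ a.e., and then let $\delta\to0$. This gives
$$\lim F_\varepsilon(v_\varepsilon;A_s)\le\frac12\int_{A_s}w|\nabla u'|^2 .$$
Taking $u'=u$ shows that $v_\varepsilon\to u$ strongly in $H^1_{\rm loc}(\overline\Omega\setminus\Gamma)$, and that the potential energy tends to zero locally. Varying $u'$ shows that local phases $\varphi$ of $u$ solve $\operatorname{div}(w\nabla\varphi)=0$.

### 5.3 Uniform convergence

We use the interior and boundary De Giorgi estimate in its energy form. Suppose $\operatorname{div}(q\nabla y)=0$ in $A_s$, where $q$ is measurable and $b^2\le q\le1$. Suppose also that the trace of $y$ on $\partial\Omega\cap B_s(x)$ is $\Lambda$-Lipschitz. Then, for some $\alpha\in(0,1)$ depending only on $b$ and $\Omega$,
$$\int_{A_{\kappa s}}|\nabla y|^2\le C\kappa^{1+\alpha}\int_{A_s}|\nabla y|^2+C\Lambda^2s^3\qquad(0<\kappa<1).\tag{14}$$

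Let $x$ range over a fixed compact subset of $\overline\Omega\setminus\Gamma$, and put
$$\Theta(r)=r^{-1}F_\varepsilon(v_\varepsilon;A_r)+r .$$

**Lemma 12.** There are $\kappa,\eta\in(0,1/4)$ such that $\Theta(r)\le\eta$ and $\varepsilon\le\eta r$ imply $\Theta(\kappa r)\le\Theta(r)/2$.

*Proof.* Write $\Theta=\Theta(r)$. Choose $s\in(r/2,r)$ such that the tangential energy on $\partial A_s$ is at most $C\Theta$. Rescale $A_s$ to a domain $A$ of unit size. Denote the rescaled functions and energy by $v$, $U$ and $F$. The new parameter is $\varepsilon'=\varepsilon/s\le2\eta$.

For small $\eta$, the bound $|\nabla v|\le C/\varepsilon'$ and the smallness of the potential energy on $\partial A$ imply $|v|\ge1/2$ there. Write $v=fe^{i\varphi}$ on $\partial A$. After multiplying $v$ by a constant of modulus one, we may assume that $\varphi$ has mean zero. Then
$$\|\varphi\|_{H^1(\partial A)}+\|\nabla f\|_{L^2(\partial A)}+\frac1{\varepsilon'}\|1-f\|_{L^2(\partial A)}\le C\Theta^{1/2}.$$
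We have $|\varphi-\operatorname{Im}v|\le\varphi^2+|1-f|$. By the Sobolev inequality, this difference has $L^2$ norm at most $C\eta^{1/2}\Theta^{1/2}$. Its $H^1$ norm is at most $C\Theta^{1/2}$. Interpolation gives
$$\|\varphi-\operatorname{Im}v\|_{H^{1/2}(\partial A)}\le C\eta^{1/4}\Theta^{1/2}.$$

Let $y$ solve $\operatorname{div}(U^2\nabla y)=0$ in $A$ with trace $\operatorname{Im}v$. Then $\int_A|\nabla y|^2\le C\Theta$, and $\varphi$ has an extension $\tilde\varphi$ with $\|\nabla(\tilde\varphi-y)\|_{L^2}\le C\eta^{1/4}\Theta^{1/2}$. Extend $f$ to $\tilde f\in[1/2,1]$ by interpolating to $1$ in a collar of width $\varepsilon'$. This costs $C\varepsilon'\Theta$. Comparison with $\tilde fe^{i\tilde\varphi}$ yields
$$F(v;A)\le\frac12\int_AU^2|\nabla y|^2+C\eta^{1/4}\Theta .$$
Since $\operatorname{Im}v-y\in H^1_0(A)$, the equation for $y$ turns this into
$$\int_A\frac{U^2}2|\nabla(v-iy)|^2+\frac{U^4}{4\varepsilon'^2}(1-|v|^2)^2\le C\eta^{1/4}\Theta .$$
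Apply (14) to $y$, whose rescaled data on $\partial\Omega$ are $Cr$-Lipschitz. Using $r\le\Theta$ and $r^2\le\eta\Theta$, we find
$$\Theta(\kappa r)\le C\big(\kappa^\alpha+\kappa^{-1}\eta^{1/4}\big)\Theta .$$
Choose $\kappa$ small, and then $\eta$. ∎

*Proof of Theorem 2(2).* By (14), $\int_{A_r}|\nabla u|^2\le Cr^{1+\alpha}$, and $u$ is continuous off $\Gamma$. Let $0<\eta'<\eta$. By §5.2, for any sufficiently small fixed $r$ we have $\Theta(r)\le\eta'$ for all small $\varepsilon$, uniformly in $x$.

Iterate Lemma 12 until the radius $r'=\kappa^Jr$ first falls below $\varepsilon/\eta$. Then $\Theta(\kappa^jr)\le2^{-j}\eta'$ for $j\le J$. By Poincaré's inequality, the averages of $v_\varepsilon$ on $A_r$ and $A_{r'}$ differ by at most $C\eta'^{1/2}$. On $A_{r'}$, the mean square oscillation of $v_\varepsilon$ is at most $C\eta'$, and its gradient is at most $C/r'$. So $v_\varepsilon(x)$ differs from its average on $A_{r'}$ by at most $C\eta'^{1/5}$.

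The averages on $A_r$ converge, uniformly in $x$, to those of $u$. Since $\eta'$ and $r$ can be taken arbitrarily small, $v_\varepsilon\to u$ uniformly on the compact set. ∎

*Proof of Theorem 2(3).* We have
$$\{v_\varepsilon=0\}\subset\{|U_\varepsilon v_\varepsilon|\le b/2\}\subset\{|v_\varepsilon|\le1/2\}.$$
By part (2), these sets eventually lie in any neighbourhood of $\Gamma$.

Conversely, fix $r$. By (11), every non-exceptional slice of $\tilde v_\varepsilon$ has a circle of nonzero degree in $D_r$, and hence a zero. This zero lies in $\Omega$, because the extension is unimodular. The exceptional slices have measure tending to zero, and $\Phi^+\to\mathrm{id}$. So every point of $\Gamma$ is within $r+o(1)$ of a zero of $v_\varepsilon$. ∎

## 6. Rough data: proof of Proposition 3

For $g\in H^{1/2}(\partial\Omega;\mathbb S^1)$ one defines $L(g)=\frac1{2\pi}\sup T_g(\xi)$. The supremum is over functions $\xi$ that are $1$-Lipschitz for the weighted distance. Here $T_g$ is the distributional Jacobian of $g$, which equals $2\pi\sum(\delta_{p_i}-\delta_{n_i})$ for point singularities. The function $L$ is continuous, and prepared data are dense ([BBM]; [DS, §§3, 9]). Each $M_\varepsilon$ is also continuous in $g$, because $F_\varepsilon$ is locally Lipschitz on $H^1$.

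Suppose the proposition fails. By Baire's theorem there are $n\in\mathbb N$ and a nonempty open set $\mathcal O$ of data such that
$$|M_\varepsilon(g)-\pi L(g)\lambda|\le n\mathcal R(\varepsilon)\qquad(g\in\mathcal O,\ \varepsilon<1/n).\tag{15}$$
Take a prepared $g_0\in\mathcal O$, and a small closed ball $B$ centred at a boundary point lying on no link of $g_0$. By [DS, §7.3], the supremum defining $L(g_0)$ is approached by functions $\xi$ that satisfy $|\nabla\xi|\le w$ and are constant on $B$.

Fix a model dipole. This is an $H^1_{\rm loc}$ map from the closed half-space to the closed unit disc, equal to $1$ outside the unit ball, whose trace is $\mathbb S^1$-valued with one positive and one negative singularity. Using a boundary chart, place $J$ disjoint copies of size $\delta/J$ in $B$. Call the resulting map $P_J$, and put $g_J=g_0P_J|_{\partial\Omega}$. Then $\int|\nabla P_J|^2\le C\delta$, and $|\{P_J\ne1\}|\to0$ as $J\to\infty$.

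Multiply a minimizer for $g_0$ by $P_J$. For a small fixed $\delta$, this shows that $g_J\in\mathcal O$ for large $J$. It also shows that, for each $\varepsilon$,
$$\limsup_{J\to\infty}M_\varepsilon(g_J)\le M_\varepsilon(g_0)+C\delta .$$
On the other hand, add to $\xi$ the bump $b^2(c\delta/J-|x-p|)_+$ at each new positive singularity $p$. The result is admissible, so $L(g_J)\ge L(g_0)+cb^2\delta$.

Now (15) gives $\pi cb^2\delta\lambda\le2n\mathcal R(\varepsilon)+C\delta$ for all small $\varepsilon$. This contradicts $\mathcal R=o(\lambda)$. ∎

## References

[ABO] G. Alberti, S. Baldo, G. Orlandi, *Variational convergence for functionals of Ginzburg–Landau type*, Indiana Univ. Math. J. 54 (2005).

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.

[BBM] J. Bourgain, H. Brezis, P. Mironescu, *$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg–Landau equation*, Publ. Math. IHÉS 99 (2004).

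[CJ] A. Contreras, R. L. Jerrard, *Nearly parallel vortex filaments in the 3D Ginzburg–Landau equations*, arXiv:1606.00732.

[CL] A. Contreras, X. Lamy, *Singular perturbation of manifold-valued maps with anisotropic energy*, Anal. PDE 15 (2022).

[DR] M. Díaz-Vera, C. Román, *First critical field in the pinned three dimensional Ginzburg–Landau model of superconductivity*, arXiv:2507.10915.

[DRY] M. Díaz-Vera, C. Román, K. Yamamoto, *Clearing-out for the pinned three-dimensional Ginzburg–Landau model*, arXiv:2611.37912.

[DS] M. Dos Santos, *Study of a 3D Ginzburg–Landau functional with a discontinuous pinning term*, arXiv:1103.3924.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[J] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

[JS] R. L. Jerrard, H. M. Soner, *The Jacobian and the Ginzburg–Landau energy*, Calc. Var. PDE 14 (2002).

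[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

[LR] F.-H. Lin, T. Rivière, *Complex Ginzburg–Landau equations in high dimensions and codimension two area minimizing currents*, J. Eur. Math. Soc. 1 (1999).

[Lu] S. Luckhaus, *Partial Hölder continuity for minima of certain energies among maps into a Riemannian manifold*, Indiana Univ. Math. J. 37 (1988).

[R] C. Román, *First critical field in the pinned three-dimensional Ginzburg–Landau model: a matching upper bound*, arXiv:2510.20720.

[RSS] C. Román, E. Sandier, S. Serfaty, *Vortex lines interaction in the three-dimensional magnetic Ginzburg–Landau model*, arXiv:2510.14910.

[S1] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[S2] E. Sandier, *Ginzburg–Landau minimizers from $\mathbb R^{n+1}$ to $\mathbb R^n$ and minimal connections*, Indiana Univ. Math. J. 50 (2001).

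[SS] E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.
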